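\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}

\title[Blaschke and Hadamard theorems for the Monge--Ampère equation]{Blaschke and Hadamard theorems for the complex Monge--Ampère equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20; Secondary 32U05, 32A22, 32A40}

\begin{document}

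\begin{abstract}
We solve the equation $(dd^cu)^n=f\,dV$, $n\geq 2$, for densities of infinite mass, with sharp control of the growth of $u$. On a strictly pseudoconvex domain, if $f$ satisfies a local reverse Hölder inequality, the Dirichlet problem has a solution with a harmonic majorant for all $L^1$ boundary data exactly when $(\delta f)^{1/n}$ is integrable, $\delta$ being the distance to the boundary. Beyond this range, and also on $\C^n$, we show for densities of polynomial growth that a subsolution of power growth yields a continuous solution of the same growth. This gives a nonlinear Hadamard theorem: if such a density on $\C^n$ has a mass function of order $\lambda>0$, then the least order of an entire solution is $\lambda/n$. Every bounded density has an entire solution of at most quadratic growth, which is false when $n=1$.
\end{abstract}
\maketitle

\section{Introduction}
In one complex variable, the size of a measure determines how small a subharmonic potential for it can be. In the disk there is a potential with a harmonic majorant precisely when the Blaschke condition holds, and in the plane the theorems of Borel and Hadamard identify the least order of a potential with the order of the counting function \cite{levin}. Henkin \cite{henkin} and Skoda \cite{skoda} extended the first result to the linear equation $dd^cu=T$ on strictly pseudoconvex domains. The purpose of this paper is to prove counterparts of both results for the nonlinear equation
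\[
(dd^cu)^n=f\,dV,\qquad n\geq2.
\]

Our starting point is the work of Nilsson \cite{nilsson2}, who sought a Dirichlet theory for boundary data that are integrable with respect to harmonic measure. For $n\geq2$ he treats \textit{pluri-quasibounded} data, which are controlled by plurisuperharmonic functions, and measures that admit bounded solutions. Other existence results for large measures produce negative solutions \cite{cegrell}, or assume a maximal plurisubharmonic majorant from the outset \cite{ahag2,ahag,badiane}. On $\C^n$, measures of finite mass have been treated in classes of logarithmic growth \cite{guedj,kolodziej}, and there are recent rigidity theorems for constant and periodic densities \cite{chu,hu}. For the real equation, Chou and Wang \cite{chou} constructed entire solutions when the density lies between two positive constants. We know of no earlier result giving entire solutions of finite order in the complex case, even for general bounded densities.

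In Section 2 we consider a strictly pseudoconvex domain $\Omega$ with boundary distance $\delta$, and a density satisfying a reverse Hölder inequality at the scale of the Bergman metric. We show that the problem
\[
\begin{cases}
u\text{ is plurisubharmonic and has a harmonic majorant}\\
(dd^cu)^n=f\,dV\\
u=\varphi\quad\text{almost everywhere on }\partial\Omega
\end{cases}
\]
is solvable for every $\varphi\in L^1(\partial\Omega)$ if and only if
\[
\int_\Omega(\delta f)^{1/n}\,dV<\infty .
\]
For $n=1$ this would be the Blaschke condition. It holds for densities that admit no pluri-quasibounded solution at all.

The main results concern densities for which no majorant is available in advance. Let $X=\C^n$ and $N=(1+|z|^2)^{1/2}$, or let $X=\Omega$ and $N=1/\delta$. In Section 4 we prove that if $f$ is bounded by a power of $N$ and $\rho>0$, then
\[
\text{there is a subsolution with }|v|\leq CN^\rho
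\implies
\text{there is a solution with }0\leq u\leq C'N^\rho,
\]
and $u$ can be chosen continuous. This follows from a general estimate, Theorem~\ref{main}, which plays the role of Borel's estimate for canonical products. In particular, every bounded density on $\C^n$ has a solution with $0\leq u\leq C(1+|z|^2)$. Thus the obstruction at integer orders found by Lindelöf in one variable disappears for $n\geq2$.

The difficulty is that a maximal function cannot tend to $+\infty$ at infinity, so the obvious subsolutions, such as $|z|^2$, have no maximal majorant. We replace them by subsolutions that are bounded on every fiber of a holomorphic map $g:X\to\C^{n-1}$, and take a function of $|g|$ as majorant. For this, $|g|$ must be large outside a very small set, and the fibers must carry bounded nonconstant subharmonic functions. The map is constructed in Section 3. On $\C^n$ we use Donaldson's idea of uniformly transverse sections \cite{auroux,donaldson}, in a form that we derive from the Lovász local lemma.

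Section 5 contains the Hadamard theorem. If $f$ has polynomial growth on $\C^n$ and $\int_{|z|<R}f\,dV$ has order $\lambda>0$, then the least order of an entire solution is exactly $\lambda/n$. All of these are existence theorems for weak solutions. We make no claim of uniqueness, or of smoothness for smooth $f$.

\section{The Blaschke condition and integrable boundary data}
Throughout, $n\geq2$, and $d^c$ is normalized so that $(dd^c|z|^2)^n=dV$ is Lebesgue measure. A \textit{density} is a nonnegative function in $L^p_{loc}$ for some $p>1$. A \textit{solution} (resp.\ \textit{subsolution}) is a locally bounded plurisubharmonic function with $(dd^cu)^n=f\,dV$ (resp.\ $\geq f\,dV$). The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means comparability up to such constants.

We freely use the comparison principle and the monotone convergence theorem of Bedford and Taylor \cite{bedford}, as well as the following facts. Here $\mathcal D$ is the Błocki--Cegrell class \cite{blocki}.
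\begin{enumerate}[label=(\Alph*)]
\item If $D$ is smoothly bounded and strictly pseudoconvex and $0\leq f\in L^p(D)$, $p>1$, then for all continuous boundary data there is a unique solution in $C(\bar D)$. For zero boundary data, $\|u\|_\infty\leq C(D,p)\|f\|_p^{1/n}$ \cite{kolodziej}.
\item If $u_1,\dots,u_n$ are subsolutions for $f_1,\dots,f_n$, then
\[
dd^cu_1\wedge\dots\wedge dd^cu_n\geq(f_1\cdots f_n)^{1/n}dV
\]
(see \cite{dinew}). In particular, the subsolutions for $f$ form a convex set.
\item If $u\in\mathcal D$ and $k$ is a constant, then $(dd^c\max(u,k))^n=(dd^cu)^n$ on $\{u>k\}$ \cite{hiep}.
\end{enumerate}

Let $\Omega=\{r<0\}$ be a bounded domain, where $r$ is smooth and strictly plurisubharmonic near $\bar\Omega$ and $dr\neq0$ on $\partial\Omega$. From now on $\delta:=-r$, which is comparable to the boundary distance. Let $\sigma$ be harmonic measure at a fixed point $z_0$; it is comparable to surface measure. For $a\in\Omega$ put
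\[
Q_a(z):=\frac{|z-a|^2}{\delta(a)}+\frac{|\sum_j r_j(a)(z_j-a_j)|^2}{\delta(a)^2},\qquad E_a(t):=\{Q_a<t^2\},
\]
where $r_j=\partial r/\partial z_j$. The Hermitian form defining $Q_a$ has determinant $\asymp\delta(a)^{-n-1}$. By Taylor's formula we may fix $t_0>0$ such that $E_a(10t_0)\Subset\Omega$, and such that both $\delta$ and this form change by at most a factor $2$ when $a$ is replaced by a point of $E_a(10t_0)$.

\begin{definition}
A density $f$ on $\Omega$ is \textit{regular} if there are $p>1$ and $C$ such that
\[
\Big(\frac1{|E_a(t_0)|}\int_{E_a(t_0)}f^p\,dV\Big)^{1/(np)}\leq\frac C{|E_a(2t_0)|}\int_{E_a(2t_0)}f^{1/n}\,dV,\qquad\forall a\in\Omega.
\]
\end{definition}
\begin{remark}
By the sub-mean value inequality, $\delta^{\kappa}e^{\psi}$ is regular for every real $\kappa$ and every plurisubharmonic $\psi$. So is any density that varies by a bounded factor on each $E_a(t_0)$.
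\end{remark}

We need three lemmas. The first is the classical Malliavin estimate (see \cite{skoda}).

\begin{lemma}\label{malliavin}
Let $\omega=dd^c(-\log\delta)$. If $u\not\equiv-\infty$ is plurisubharmonic and has a harmonic majorant, then $\int_\Omega\delta^n\,dd^cu\wedge\omega^{n-1}<\infty$.
\end{lemma}
\begin{proof}
With $T=dd^cu\wedge(dd^cr)^{n-2}$, the integrand equals
\[
\delta\,dd^cr\wedge T+(n-1)\,dr\wedge d^cr\wedge T.
\]
The Riesz decomposition and Hopf's lemma give $\int\delta\,\Delta u<\infty$, which bounds the first term. For the second, we have
\[
\int_{\{\delta>\varepsilon\}}dr\wedge d^cr\wedge T\leq\int_{\{\delta>\varepsilon\}}(\delta-\varepsilon)\,dd^cr\wedge T
\]
for small $\varepsilon>0$. Indeed, Stokes' theorem gives equality for smooth $u$, and the inequality survives regularization. Now let $\varepsilon\to0$.
\end{proof}

The next lemma extends a local potential to $\Omega$ at a cost of only $\delta(a)^n$ in $L^1(\sigma)$.

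\begin{lemma}\label{box}
Let $\psi$ be plurisubharmonic on $E_a(2t_0)$ and continuous on its closure, with $-1\leq\psi\leq0$. Then there is a plurisubharmonic $v\in C(\bar\Omega)$ with $v\geq0$, $dd^cv=dd^c\psi$ on $E_a(t_0)$, and
\[
\int_{\partial\Omega}v\,d\sigma\leq C\delta(a)^n,
\]
where $C$ is independent of $a$ and $\psi$.
\end{lemma}
\begin{proof}
Let $\tilde\psi$ equal $\max(\psi,t_0^{-2}Q_a-2)$ on $E_a(2t_0)$ and $t_0^{-2}Q_a-2$ elsewhere. This function is plurisubharmonic, equals $\psi$ on $E_a(t_0)$, and satisfies $-1\leq\tilde\psi\leq t_0^{-2}Q_a$. If $\delta(a)$ is bounded away from zero, take $v=\tilde\psi+1$. Otherwise, let
\[
G(z):=2-\frac1{\delta(a)}\Big(2\sum_jr_j(a)(z_j-a_j)+\sum_{j,k}r_{jk}(a)(z_j-a_j)(z_k-a_k)\Big).
\]
Strict plurisubharmonicity of $r$ gives $\varepsilon_0>0$ such that on $\bar\Omega\cap B(a,\varepsilon_0)$,
\[
\re G\geq1+c|z-a|^2/\delta(a),\qquad\text{and hence}\qquad Q_a\leq C|G|^2.
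\]
Also, $|G|\leq C_1$ on $E_a(t_0)$. The set $U:=\bar\Omega\cap B(a,\varepsilon_0)\cap\{|G|<eC_1\}$ lies in $E_a(C)$, and hence in $B(a,\varepsilon_0/2)$ when $\delta(a)$ is small. For a large constant $C_2$, the function
\[
\tilde\psi+2+C_2\log(C_1/|G|)
\]
is negative on the boundary of $U$ relative to $\bar\Omega$, positive on $E_a(t_0)$, and at most $C$ on $U$. Let $v$ be its positive part on $U$, and $0$ elsewhere. The ellipsoid $E_a(C)$ has size $O(\delta(a))$ in the complex normal direction and $O(\delta(a)^{1/2})$ in the other directions, so $\sigma(U\cap\partial\Omega)\leq C\delta(a)^n$.
\end{proof}

The third lemma goes back to Aleksandrov \cite{aleksandrov}. We deduce it from Løw's theorem \cite{low} that every positive continuous function on $\partial\Omega$ is almost everywhere the boundary modulus of a bounded holomorphic function. In this section, a star denotes boundary values.

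\begin{lemma}\label{aleks}
For every real $\varphi\in L^1(\sigma)$ there is a pluriharmonic function $h$, the Poisson integral of a finite real measure, with $h^*=\varphi$ almost everywhere.
\end{lemma}
\begin{proof}
Such functions form a Banach space under the total variation norm, which we normalize so that $\|h\|=h(z_0)$ for $h\geq0$. Given a compact $K\subsetneq\partial\Omega$ with $\sigma(K)>0$ and $0<\varepsilon<1/2$, we shall find $h$ with
\[
\|h^*-1_K\|_1\leq18\varepsilon,\qquad\|h\|\leq4\sigma(K)+18\varepsilon.
\]
Then $h\mapsto h^*$ maps a bounded set onto a set that is dense in the unit ball of $L^1$, and surjectivity follows by iteration.

Choose a continuous function $\varepsilon\leq m\leq1$ with $\{m=1\}=K$ and $\sigma(\{m>\varepsilon\}\setminus K)<\varepsilon$, and a bounded holomorphic $k$ with $|k^*|=m$. Then $|k|<1$ in $\Omega$. For $|\lambda|=1$ put
\[
h_\lambda:=\re\frac{1+\lambda k}{1-\lambda k}>0 .
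\]
Then $h_\lambda^*=0$ almost everywhere on $K$. The average over $\lambda$ of $h_\lambda(z_0)$ is $1$, and so is that of $h_\lambda^*$ off $K$. Hence the singular mass $h_\lambda(z_0)-\int h^*_\lambda\,d\sigma$ has average $\sigma(K)$, while $\int_{\partial\Omega\setminus K}|1-h_\lambda^*|\,d\sigma$ has average at most $6\varepsilon$. For some $\lambda$, both quantities are at most three times these bounds. Take $h=1-h_\lambda$.
\end{proof}

We can now characterize solvability. Note that the majorant in (iii) is quasibounded in the sense of \cite[Section~2]{nilsson2}.

\begin{theorem}\label{blaschke}
For a regular density $f$ on $\Omega$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\int_\Omega(\delta f)^{1/n}\,dV<\infty$.
\item Some $u\in\mathcal D(\Omega)$ with $(dd^cu)^n\geq f\,dV$ has a harmonic majorant.
\item There is a nonnegative solution majorized by the Poisson integral of an $L^1$ function.
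\item For every real $\varphi\in L^1(\sigma)$, there is a solution that has a harmonic majorant and tends to $\varphi$ along almost every normal.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Choose a maximal family of points $a_j$ such that the sets $E_{a_j}(t_0/4)$ are disjoint. Then the sets $E_{a_j}(t_0)$ cover $\Omega$, and the sets $E_{a_j}(2t_0)$ have bounded overlap. Let $\psi_j$ be the solution on $E_{a_j}(2t_0)$ with density $f1_{E_{a_j}(t_0)}$ and zero boundary values, and put $m_j=\|\psi_j\|_\infty$. Map the ellipsoid affinely onto a ball. By (A) and the regularity of $f$,
\[
m_j\leq C\delta(a_j)^{\frac{n+1}n}\,\delta(a_j)^{-n-1}\int_{E_{a_j}(2t_0)}f^{1/n}\,dV,
\]
and so
\[
\sum_j\delta(a_j)^nm_j\leq C\int_\Omega(\delta f)^{1/n}\,dV<\infty .
\]
Discard the indices with $m_j=0$, apply Lemma~\ref{box} to $\psi_j/m_j$ to obtain $v_j$, and set $v=\sum m_jv_j$. The series converges in $L^1(\sigma)$; let $h$ be the Poisson integral of its sum. Each $v_j$ lies below its own Poisson integral, so the series converges locally uniformly in $\Omega$, and $v$ is a subsolution with $0\leq v\leq h$.

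As in \cite{nilsson,nilsson2}, we use $h$ as an upper barrier. For large $k$, let $u_k$ be the solution on $\{\delta>1/k\}$ with boundary values $h$. Then $v\leq u_k\leq h$, and hence $u_{k+1}\leq u_k$ by comparison. The limit $u$ satisfies (iii).

Given $u$ as in (iii), Littlewood's theorem for smooth domains (see \cite{dahlberg}) shows that $u$ has normal limits $u^*$ almost everywhere, and clearly $u^*\in L^1(\sigma)$. Adding the function that Lemma~\ref{aleks} provides for $\varphi-u^*$ gives (iv), which trivially implies (ii).

Finally, assume (ii). Since $\omega^n\asymp\delta^{-n-1}dV$, (B) and (C) give
\[
\delta^n\,dd^c\max(u,-k)\wedge\omega^{n-1}\geq c\,1_{\{u>-k\}}(\delta f)^{1/n}\,dV.
\]
Letting $k\to\infty$ and applying Lemma~\ref{malliavin}, we get (i).
\end{proof}

\begin{remark}
On the unit ball, $f=|1-z_1|^{-\kappa}$ is regular, and it satisfies (i) exactly when $\kappa<n^2+n+1$. If $\kappa>2n+1$, however, no solution $u$ has a plurisuperharmonic majorant, and so none is pluri-quasibounded. Indeed, suppose that $U=u+w\leq0$ with $w$ plurisubharmonic, and let $a=(1-d,0,\dots,0)$. Regularizing $w$ and comparing with a multiple of $Q_a-t_0^2$ gives $U\leq-cd^{(n+1-\kappa)/n}$ on $E_a(t_0/2)$. Comparison with the pluricomplex Green function with pole at $a$ then gives $U(z)\leq-c(z)d^{(2n+1-\kappa)/n}$ for each fixed $z$ and small $d$. Hence $w\equiv-\infty$.
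\end{remark}

\section{Holomorphic maps with thin sublevel sets}
We now treat two cases together:
\[
X=\C^n,\quad N(z)=(1+|z|^2)^{1/2},\qquad\text{or}\qquad X=\Omega,\quad N=1/\delta .
\]
Put $X_R:=\{N<R\}$. After multiplying $r$ by a constant, we may assume that $X_R$ is a smoothly bounded strictly pseudoconvex domain for all $R\geq2$. Fix $\alpha>0$ and let
\[
\tau:=N^\alpha,
\]
which is plurisubharmonic. We write $\Lev u(Y)=\sum u_{j\bar k}Y_j\bar Y_k$ for the Levi form.

The harder case is $X=\C^n$, to which the next two lemmas refer. There the derivatives of $\tau$ of order $k$ are $O(\tau N^{-k})$, and
\[
\Lev\tau(Y)\asymp\ell^{-2}|Y|^2,\qquad\text{where }\ell:=N\tau^{-1/2}=o(N).
\]
For $a\in\C^n$ we use the coordinate $\zeta=(z-a)/\ell(a)$ and the polynomial
\[
H_a(z):=\tau(a)+2\sum_j\tau_j(a)(z_j-a_j)+\sum_{j,k}\tau_{jk}(a)(z_j-a_j)(z_k-a_k).
\]
By Taylor's formula there is $0<c_0<1/2$ such that
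\begin{equation}\label{gauss}
\tau-\re H_a\asymp|\zeta|^2\qquad\text{for }|z-a|\leq c_0N(a).
\end{equation}
For a holomorphic map $F$, let $F^a$ denote $e^{-H_a}F$, viewed as a function of $\zeta$. If $|a|$ is large, then $|F^a|\asymp|F|e^{-\tau}$ for $|\zeta|\leq3$.

Let $0\leq\chi_a\leq1$ be a smooth function supported in $B(a,c_0N(a))$ and equal to $1$ on the concentric ball of half the radius, with $|d\chi_a|\leq C$. Set $\zeta_0:=1$.

\begin{lemma}\label{peak}
For large $|a|$ and $0\leq i\leq n$, there is an entire function $e_{a,i}$ with
\[
|e_{a,i}-\chi_a\zeta_ie^{H_a}|\leq e^{\tau-c\tau(a)}\quad\text{on }\C^n .
\]
\end{lemma}
\begin{proof}
Let $m=\chi_a\zeta_ie^{H_a}$. By \eqref{gauss}, $|\bar\partial m|\leq e^{\tau-4c_1\tau(a)}$ for some $c_1>0$. Choose $0<\varepsilon<1$, independent of $a$, such that $\varepsilon\tau\leq c_1\tau(a)$ on the support of $\chi_a$. Hörmander's estimate \cite[Lemma~4.4.1]{hormander} gives $w$ with $\bar\partial w=\bar\partial m$ and
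\[
\|we^{-(1-\varepsilon)\tau}\|_{2}\leq C\|\ell\,\bar\partial m\,e^{-(1-\varepsilon)\tau}\|_{2}\leq e^{-2c_1\tau(a)}.
\]
Now use the standard inequality \cite[Lemma~4.4]{wermer}
\[
|w(z)|\leq Cd^{-n}\|w\|_{L^2(B(z,d))}+Cd\sup_{B(z,d)}|\bar\partial w|
\]
with $d=N(z)^{-\alpha}$. The oscillation of $\tau$ on this ball is bounded, and so is $N^{n\alpha}e^{-\varepsilon\tau}$. Thus $|w|\leq e^{\tau-c_1\tau(a)}$ for large $|a|$, and we take $e_{a,i}=m-w$.
\end{proof}

The following is a uniform transversality statement of the type introduced by Donaldson \cite{donaldson} and Auroux \cite{auroux}. In its proof we use the local lemma of Erdős and Lovász (see \cite[Corollary~5.1.2]{alon}): finitely many events can be avoided simultaneously if each has probability at most $P$, each is independent of all but at most $D$ of the others, and $eP(D+1)\leq1$.

\begin{lemma}\label{transverse}
There are $\eta>0$, an entire map $F=(g,F_n):\C^n\to\C^{n-1}\times\C$ with $|F|\leq Ce^\tau$, and a set $\A\subset\C^n$ with the following properties. The number of points of $\A$ in $X_R$ grows polynomially in $R$, the balls $B(a,\ell(a))$, $a\in\A$, cover the complement of a compact set, and for $a\in\A$ and $|\zeta|\leq1$:
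\begin{enumerate}[label=(\roman*)]
\item if $|g^a(\zeta)|\leq\eta/2$, then all $n-1$ singular values of $dg^a(\zeta)$ are at least $\eta/2$;
\item if $|F^a(\zeta)|\leq\eta/2$, then $|dg^a(\zeta)\,a|\geq\eta|a|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose a large number $L$, and then $R_1$ large depending on $L$. The constants below depend on neither. Let $\A$ be a maximal subset of $\{|a|\geq R_1\}$ such that the balls $B(a,\ell(a)/3)$ are disjoint. Since $\ell(z)/\ell(a)$ is close to $1$ for $|z-a|\leq10L\ell(a)$, the set $\A$ has the stated counting and covering properties.

Given vectors $\xi_{a,i}$ in the closed unit ball of $\C^n$ and a subset $\A'\subset\A$, put
\[
F_{\A'}:=\sum_{a\in\A'}\sum_{i=0}^n\xi_{a,i}\,e_{a,i}.
\]
If $\chi_a(z)\neq0$, then $\ell(a)\asymp\ell(z)$, and there are $O(k^{2n})$ such points $a\in\A$ within distance $k\ell(z)$ of $z$, for $k\geq1$. We may also assume that the errors in Lemma~\ref{peak} satisfy $\sum_{a\in\A}e^{-c\tau(a)}\leq e^{-L^2}$. By \eqref{gauss} it follows that $|F_{\A'}|\leq Ce^\tau$, and that
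\begin{equation}\label{tail}
|F_{\A'}(z)|\leq Ce^{-cL^2}e^{\tau(z)}\qquad\text{if }\operatorname{dist}(z,\A')\geq L\ell(z)/2 .
\end{equation}

For $a\in\A$, let $J_a(\zeta)\in\C^n\times\C^{n\times n}$ consist of the value and the differential at $\zeta$ of $(F_{\A'})^a$, where $\A'=\A\cap B(a,L\ell(a))$. By the Cauchy estimates, $J_a$ is bounded by $C$ and is $C$-Lipschitz on $|\zeta|\leq2$. With a prime denoting the first $n-1$ rows, define
\[
\Sigma_a:=\{(w,A):w'=0,\ \operatorname{rank}A'<n-1\}\cup\{(w,A):w=0,\ A'a=0\}.
\]
Up to a unitary map, this algebraic set does not depend on $a$. Its two parts have complex codimensions $n+1$ and $2n-1\geq n+1$. Hence its $t$-neighborhood meets any fixed ball in a set of volume $O(t^{2n+2})$.

Choose the $\xi_{a,i}$ independently and uniformly at random, and consider the events
\[
\mathcal B_a:=\big\{\operatorname{dist}(J_a(\zeta),\Sigma_a)<2\eta\text{ for some }|\zeta|\leq1\big\}.
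\]
Fix $\zeta$ and all coefficients except $\xi_{a,0},\dots,\xi_{a,n}$. Then $J_a(\zeta)$ is an affine function of the latter. By Lemma~\ref{peak}, its linear part is close to the map
\[
(\xi_0,\dots,\xi_n)\mapsto\Big(\xi_0+\sum_{i\geq1}\zeta_i\xi_i,\ \xi_1,\dots,\xi_n\Big),
\]
which has determinant $1$. So the law of $J_a(\zeta)$ has density at most $C$. Using an $\eta$-net in the unit ball, we see that $\mathcal B_a$ has probability at most $C\eta^{-2n}\eta^{2n+2}=C\eta^2$.

Each $\mathcal B_a$ shares coefficients with at most $CL^{2n}$ of the other events. If $\eta=cL^{-n}$ with $c$ small, the local lemma shows that any finite number of them can be avoided. They are open subsets of a compact product space, so some choice of coefficients avoids them all. Let $F=F_\A$ for this choice. By \eqref{tail} and the Cauchy estimates, $(F^a,dF^a)$ differs from $J_a$ by at most $Ce^{-cL^2}$ on $|\zeta|\leq1$, and this is less than $\eta$ when $L$ is large. Thus $(F^a,dF^a)$ has distance at least $\eta$ from $\Sigma_a$, which gives (i) and (ii).
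\end{proof}

We return to both cases. Part (c) below says that, where $|g|$ is small, the bounded function $b$ becomes plurisubharmonic after adding a tiny multiple of a function of $g$. It takes the place of the bounded exhaustion function that $\C^n$ lacks.

\begin{proposition}\label{map}
There is a holomorphic map $g:X\to\C^{n-1}$ such that $s:=\frac12\log(e^2+|g|^2)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $s\leq2\tau$ outside a compact set.
\item $\int_{\{s\leq\tau/2\}}e^{\tau/2}\,dV<\infty$.
\item If $X=\C^n$, there are $\gamma>0$ and a smooth function $b$ such that, outside a compact set, $-2\tau^{-\gamma}\leq b\leq-\frac12\tau^{-\gamma}$ and
\[
\Lev b+e^{-\tau/2}\Lev(s^2)\geq0\qquad\text{wherever }s\leq\tau/2 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $X=\Omega$. A scalar function $g$ will do, the remaining components being zero. Let $(e_k)$ be an orthonormal basis of the Bergman space with weight $e^{-2\tau}$. Then
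\[
ce^{2\tau}\leq\sum_k|e_k|^2\leq CN^{2n(\alpha+1)}e^{2\tau}.
\]
The lower bound is the Ohsawa--Takegoshi theorem for a point \cite{ohsawa}. The upper bound is the mean value inequality on balls of radius $c\delta^{\alpha+1}$, on which $\tau$ has bounded oscillation. Let $g=\sum\xi_ke_k$, with independent standard complex Gaussian coefficients. The expectation of $\int|g|^2e^{-3\tau}dV$ is finite, so almost surely $g$ is holomorphic and satisfies (a), again by the mean value inequality. The probability that $|g(z)|\leq e^{\tau(z)/2}$ is at most $Ce^{-\tau(z)}$. By Fubini's theorem, (b) also holds almost surely.

Now let $X=\C^n$, and take $g$ from Lemma~\ref{transverse}. Then (a) is clear. Consider a point $z\in B(a,\ell(a))$, with $a\in\A$ large, at which $s\leq\tau/2$. At this point
\begin{equation}\label{deep}
|g^a|\leq Ce^{-\tau/2}\leq\eta/4.
\end{equation}
By (i), the Cauchy estimates and the inverse function theorem, $g^a$ is part of a system of coordinates, with Jacobian bounded below, on a $\zeta$-ball of fixed radius about each such point. Since $\tau=(1+o(1))\tau(a)$ on $B(a,\ell(a))$, these points fill a volume of at most $\ell(a)^{2n}e^{-(n-1-o(1))\tau(a)}$. Summing over $a$ gives (b).

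To prove (c), let $\theta=|F_n|^2e^{-2\tau}$, and choose $\eta_1>0$ so that $\theta\leq\eta_1$ implies $|F_n^a|\leq\eta/4$. Put $\beta=\Lambda(\theta)$, where $\Lambda$ is smooth on $[0,\infty)$ and $\Lambda(t)=\frac12\log t$ for $t\geq\eta_1$. In the coordinate $\zeta$, the function $\theta=|F_n^a|^2e^{-2(\tau-\re H_a)}$ is bounded in $C^2$. Hence the derivatives of $\beta$ of order $k\leq2$ are $O(\ell^{-k})$. Where $\theta>\eta_1$ we have $\beta=\log|F_n|-\tau$. So for unit vectors $Y$,
\[
-\ell^2\Lev\beta(Y)\geq c_2>0\ \text{ where }\theta>\eta_1,\qquad-\ell^2\Lev\beta(Y)\geq-C_2\ \text{ everywhere}.
\]
For constants $\kappa,\gamma>0$ to be chosen, define
\[
b:=-\tau^{-\gamma}-\gamma\kappa\,\tau^{-\gamma-1}\beta=-(1+o(1))\tau^{-\gamma}.
\]
Let $\vartheta$ be the angle between the complex lines $\C Y$ and $\C z$. We have
\[
\Lev(\log\tau)(Y)\geq\frac{\alpha\sin^2\vartheta}{2N^2},\qquad|\partial\log\tau\,(Y)|\leq\frac\alpha{2N},\qquad\frac1\tau=\frac{\ell^2}{N^2},
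\]
and therefore
\begin{equation}\label{levi}
\frac{N^2\tau^\gamma}{\gamma}\,\Lev b(Y)\geq\frac\alpha2\sin^2\vartheta-\kappa\,\ell^2\Lev\beta(Y)-\frac{\gamma\alpha^2}4-O(\tau^{-1/2}).
\end{equation}

Let $z$ be as in \eqref{deep}, and suppose first that $|dg^a\,Y|\leq\eta/8$. If $\theta>\eta_1$, the first two terms on the right of \eqref{levi} add up to at least $\kappa c_2$. If $\theta\leq\eta_1$, then (ii) applies. As $dg^a$ is bounded, $Y$ then makes an angle with $\C a$ that is bounded below. Since $|z-a|=o(|a|)$, we get $\sin\vartheta\geq c_3>0$, and the two terms add up to at least $\alpha c_3^2/2-\kappa C_2$. The constants $c_2,c_3,C_2$ do not depend on $\kappa$ or $\gamma$. Choosing first $\kappa$ and then $\gamma$ small, we obtain $\Lev b(Y)\geq0$ for large $|z|$ in both cases.

Suppose instead that $|dg^a\,Y|>\eta/8$. We have
\[
dg\,Y=e^{H_a}\big(\ell(a)^{-1}dg^a\,Y+g^a\,dH_a\,Y\big),
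\]
where the second term in the parentheses is exponentially small by \eqref{deep}. Thus $|dg\,Y|\geq ce^\tau/\ell$. As $s\geq1$ is plurisubharmonic,
\[
\Lev(s^2)(Y)\geq\Lev s(Y)+2|\partial s(Y)|^2=\tfrac12e^{-2s}|dg\,Y|^2\geq ce^{\tau}\ell^{-2}.
\]
Since $\Lev b(Y)\geq-C$ by \eqref{levi}, (c) holds for these directions too.
\end{proof}

\section{Solutions of prescribed growth}
We keep $X$, $\alpha$, $g$ and $s$ from Section 3. Define
\[
\Phi(t):=\begin{cases}\max(t^2,19t-41),&0\leq t\leq4,\\19t-41,&t\geq3.\end{cases}
\]
The two expressions agree on $[3,4]$. The function $\Phi$ is convex and increasing, with $0\leq\Phi(t)\leq19t$, and $\Phi(t)=t^2$ for $t\leq2$. The following lemma provides our substitute for the Weierstrass primary factors.

\begin{lemma}\label{factor}
There are $K>1$ and $R_0\geq2$ with the following property. Let $R\geq R_0$ and $t=s/R^\alpha$, and let $\psi$ be plurisubharmonic on $X_{KR}$ and continuous on its closure, with $-1\leq\psi\leq0$. Then there is a continuous plurisubharmonic function $\hat\psi$ on $X$ such that
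\[
\hat\psi=\psi-2+\Phi(t)\ \text{ on }X_R,\qquad0\leq\Phi(t)-\hat\psi\leq3\ \text{ on }X,
\]
and $\Phi(t)-\hat\psi\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
If $X=\Omega$, take $K=4$. Let $h$ equal $\max(\psi-2,-4R\delta)$ on $X_{4R}$ and $-4R\delta$ elsewhere, and put $\hat\psi=h+\Phi(t)$.

Let $X=\C^n$, and set $K_1=8^{1/\alpha}$ and $T=8(8R^\alpha)^\gamma$. By Proposition~\ref{map}(c), $Tb\leq-4$ on $\partial X_{K_1R}$, and $Tb\geq-1$ outside $X_{KR}$ for a suitable $K>K_1$ independent of $R$. Define
\[
h:=\begin{cases}
\psi-2&\text{on }X_{K_1R},\\
\max(\psi-2,Tb)&\text{on }X_{KR}\setminus X_{K_1R},\\
Tb&\text{outside }X_{KR}.
\end{cases}
\]
Then $-3\leq h\leq0$, and $h\to0$ at infinity. At points outside $X_{K_1R}$ where $t<4$, we have $s<4R^\alpha\leq\tau/2$. For large $R$ we also have $R^{-2\alpha}\geq Te^{-\tau/2}$ there, so $\Lev(Tb+t^2)\geq0$ by Proposition~\ref{map}(c). It follows that $h+t^2$ is plurisubharmonic on $\{t<4\}$. Put
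\[
\hat\psi:=\begin{cases}\max(h+t^2,19t-41)&\text{where }t<4,\\19t-41&\text{where }t>3.\end{cases}
\]
This is a continuous plurisubharmonic function with $0\leq\Phi(t)-\hat\psi\leq-h$. For large $R$, Proposition~\ref{map}(a) gives $t\leq2$ on $X_R$, and so $\hat\psi=\psi-2+t^2$ there.
\end{proof}

It is known that a subsolution lying below a maximal function gives rise to a solution \cite{ahag2,ahag}. The structure of our barriers also yields continuity.

\begin{lemma}\label{perron}
Let $f$ be a density on $X$. Let $0\leq v_j\leq W_j$, $j\geq1$, be continuous plurisubharmonic functions such that, for each $j$, $W_j-v_j\to0$ as $N\to\infty$. Suppose that $W=\sum W_j$ converges locally uniformly, that $(dd^cW)^n=0$, and that $v=\sum v_j$ is a subsolution. Then there is a continuous solution with $0\leq u\leq3W$.
\end{lemma}
\begin{proof}
Let $u_R^+$ and $u_R^-$ be the solutions on $X_R$ with boundary values $3W$ and $2W+v$, respectively. By comparison,
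\[
2W+v\leq u_R^-\leq u_R^+\leq3W,
\]
and so $u_R^+\searrow u^+$ and $u_R^-\nearrow u^-$ as $R\to\infty$. The function $u^+$ is a solution and $u^-$ is lower semicontinuous, so it is enough to show that they coincide. With $Z:=W-v$ we have $0\leq u^+-u^-\leq Z$. It therefore suffices to prove, for $0<D\leq1$, that
\begin{equation}\label{halve}
u^+-u^-\leq DZ\implies u^+-u^-\leq\tfrac D2Z .
\end{equation}

Fix $J$ and $\varepsilon>0$, and put $T_J=\sum_{j>J}W_j$. The function $V:=v+2\sum_{j\leq J}W_j$ is a subsolution, and
\[
2T_J\leq u_R^+-V\leq2T_J+Z.
\]
If $\varrho$ is large, then $Z\leq T_J+\varepsilon$ on $\partial X_\varrho$. By Dini's lemma, $u_R^+-u_R^-\leq DT_J+2\varepsilon$ on $\partial X_\varrho$ for all large $R$. Hence the subsolution $u_R^+-\frac D2(u_R^+-V)$ is at most $u_R^-+2\varepsilon$ on $\partial X_\varrho$, and by comparison also in $X_\varrho$. This gives
\[
u_R^+-u_R^-\leq DT_J+\tfrac D2Z+2\varepsilon\quad\text{in }X_\varrho.
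\]
Letting $R$, $\varrho$ and $J$ tend to infinity in this order, and then $\varepsilon\to0$, we obtain \eqref{halve}.
\end{proof}

\begin{definition}
For a density $f$ on $X$ and $R\geq2$, let $M(R)$ be the supremum norm of the solution on $X_R$ with zero boundary values.
\end{definition}

By comparison, $M$ is nondecreasing, and every subsolution on $X$ oscillates by at least $M(R)$ on $\bar X_R$. Our main theorem is a converse to this.

\begin{theorem}\label{main}
Let $X$ be $\C^n$ or a smoothly bounded strictly pseudoconvex domain in $\C^n$, $n\geq2$. Let $\alpha>0$, and let $f$ be a density on $X$ such that, for some $p>1$,
\[
\log^+\int_{X_R}f^p\,dV=o(R^\alpha)\qquad\text{as }R\to\infty .
\]
Then there is a continuous plurisubharmonic function $u$ on $X$ with $(dd^cu)^n=f\,dV$ and
\[
0\leq u\leq CN^\alpha\Big(1+\int_2^{CN}\frac{M(R)}{R^{\alpha+1}}\,dR\Big).
\]
\end{theorem}
\begin{proof}
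Put $R_j=2^jR_0$ and $t_j=s/R_j^\alpha$. For $j\geq1$, split $X_{R_j}\setminus X_{R_{j-1}}$ into the part $A_j'$ where $s>\tau/2$ and the part $A_j''$ where $s\leq\tau/2$, and let $A_0''=X_{R_0}$. Consider the solutions on $X_{KR_j}$ with zero boundary values and densities $f1_{A_j'}$ and $f1_{A_j''}$. Write them as $m_j'\psi_j'$ and $m_j''\psi_j''$, where $m_j',m_j''$ are their supremum norms, and omit those that vanish.

By comparison, $m_j'\leq M(KR_j)$. By Proposition~\ref{map}(b), $A_j''$ has volume at most $Ce^{-cR_j^\alpha}$. For $1<q<p$, Hölder's inequality and the hypothesis on $f$ then give $\|f1_{A_j''}\|_q\leq Ce^{-cR_j^\alpha}$. The constant in (A) for $X_{KR_j}$ grows at most polynomially in $R_j$: use scaling if $X=\C^n$, and comparison with the solution on $\Omega$ if $X=\Omega$. Consequently
\[
\sum_jm_j''<\infty .
\]

Let $\epsilon=2^{-\alpha-2}$, so that $t_j>2\epsilon$ on $A_j'$. Apply Lemma~\ref{factor} with $R=R_j$, and define
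\begin{align*}
v_j'&:=m_j'\max(\hat\psi_j'+5t_j/\epsilon-6,\,0),&v_j''&:=m_j''(\hat\psi_j''+3),\\
W_j'&:=m_j'\max(\Phi(t_j)+5t_j/\epsilon-6,\,0),&W_j''&:=m_j''(\Phi(t_j)+3).
\end{align*}
These are continuous plurisubharmonic functions with $0\leq v_j'\leq W_j'$ and $0\leq v_j''\leq W_j''$, and the differences tend to zero as $N\to\infty$.

Since $\hat\psi_j'\geq-3$, the function $v_j'$ is the sum of $m_j'\psi_j'$ and a plurisubharmonic function on the open set $X_{R_j}\cap\{t_j>2\epsilon\}$, which contains $A_j'$. Hence $(dd^cv_j')^n\geq f1_{A_j'}dV$, and similarly $(dd^cv_j'')^n\geq f1_{A_j''}dV$.

Next, $W_j'$ vanishes where $t_j\leq\epsilon$, and $W_j'\leq Cm_j't_j$ everywhere. As $s\geq1$, we also have $W_j''\leq Cm_j''s$. So the sum $W$ of all the $W_j'$ and $W_j''$ converges locally uniformly, and
\begin{equation}\label{sum}
W\leq Cs\Big(1+\sum_{j:\ R_j^\alpha<s/\epsilon}\frac{M(KR_j)}{R_j^\alpha}\Big).
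\end{equation}
The sum of all the $v_j'$ and $v_j''$ is then a subsolution, by superadditivity of the Monge--Ampère operator. Moreover, $W$ is the composition of $g$ with a continuous plurisubharmonic function on $\C^{n-1}$. Regularizing the latter, we see that $(dd^cW)^n=0$.

Lemma~\ref{perron} now gives a continuous solution with $0\leq u\leq3W$. The estimate follows from \eqref{sum}, because $s\leq CN^\alpha$ and
\[
\frac{M(KR_j)}{R_j^\alpha}\leq C\int_{KR_j}^{2KR_j}\frac{M(R)}{R^{\alpha+1}}\,dR.\qedhere
\]
\end{proof}

\begin{corollary}\label{type}
Let $\rho>0$, and suppose that $f$ satisfies the hypothesis of Theorem~\ref{main} for some $\alpha<\rho$, as is the case when $f$ is bounded by a power of $N$. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M(R)=O(R^\rho)$.
\item There is a subsolution with $|v|\leq CN^\rho$.
\item There is a continuous solution with $0\leq u\leq CN^\rho$.
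\end{enumerate}
These conditions hold if $f\leq C(1+|z|)^{n(\rho-2)}$ on $\C^n$, or if $f\leq C\delta^{-n\rho-n-1}$ on $\Omega$.
\end{corollary}
\begin{proof}
Theorem~\ref{main} shows that (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by comparison. Under the last hypotheses, a multiple of $N^\rho$ is a subsolution.
\end{proof}

\begin{remark}
The growth cannot be improved. If $f\,dV=(dd^cN^\rho)^n$, comparison on $X_R$ shows that every solution satisfies $\sup_{X_R}u\geq R^\rho-C$.
\end{remark}
\begin{remark}
Taking $\rho=2$, we find that every bounded density on $\C^n$, $n\geq2$, has a solution with $0\leq u\leq C(1+|z|^2)$. For $n=1$ this fails, in accordance with Lindelöf's theorem \cite{levin}. Indeed, if $u_{z\bar z}=1+\cos2\theta$ in polar coordinates, then the coefficient of $\cos2\theta$ in the Fourier series of $u(Re^{i\theta})$ is $R^2\log R+O(R^2)$. Hence the circular means of $|u|$, and with them those of $\max(u,0)$, are not $O(R^2)$.
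\end{remark}

\section{Entire solutions of minimal order}
On $\C^n$, the order of $M$ can be read off from the mass of $f$. Write $B_R=B(0,R)$. The \textit{order} of a plurisubharmonic function $u$ on $\C^n$ is
\[
\limsup_{R\to\infty}\frac{\log\max(1,\sup_{B_R}u)}{\log R}.
\]

\begin{theorem}\label{hadamard}
Let $n\geq2$, let $0\leq f\leq C(1+|z|)^A$ be measurable on $\C^n$ for some $A\geq0$, and put
\[
\lambda:=\limsup_{R\to\infty}\frac{\log^+\int_{B_R}f\,dV}{\log R}.
\]
Then every entire solution has order at least $\lambda/n$. If $\lambda>0$, there is a nonnegative continuous solution of order exactly $\lambda/n$. If $\lambda=0$, there are such solutions of arbitrarily small order.
\end{theorem}
\begin{proof}
Let $u$ be a solution. For $R\geq2$, put $S=\sup_{B_{2R}}u$ and $m=1+S-u(0)$. The plurisubharmonic functions $\psi<1$ on the unit ball with $\psi(0)=0$ satisfy a uniform bound $\int_{B_{1/2}}e^{-\psi}dV\leq C$ \cite[Section~4.4]{hormander}. Applied to $(u(2Rz)-u(0))/m$, this shows that $B_R\cap\{u\leq S-mt\}$ has volume at most $CR^{2n}e^{-t}$. With $t=(A+2n)\log R$, the integral of $f$ over this set is bounded. On the rest of $B_R$, (C) gives $f\,dV=(dd^c\max(u,S-mt))^n$. By the Chern--Levine--Nirenberg inequality, which is invariant under dilations,
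\[
\int_{B_R}f\,dV\leq C+C(m\log R)^n.
\]
Thus $u$ has order at least $\lambda/n$.

For the converse, let $p>1$ and $\lambda'>\lambda$. By (A) and scaling,
\[
M(R)\leq CR^2\Big(R^{-2n}\int_{B_R}f^p\,dV\Big)^{1/(np)}\leq CR^{2+(A(p-1)+\lambda'-2n)/(np)}.
\]
The exponent tends to $\lambda/n$ as $p\to1$ and $\lambda'\to\lambda$. Hence $M(R)=O(R^{\lambda/n+\varepsilon})$ for every $\varepsilon>0$. The hypothesis of Theorem~\ref{main} holds for every $\alpha>0$, and the resulting solution has order at most $\max(\alpha,\lambda/n)$. Take $\alpha=\lambda/n$ if $\lambda>0$, and $\alpha$ arbitrarily small otherwise.
\end{proof}

\begin{remark}
The bound on $f$ is used to prevent the mass from concentrating on very small sets. For general measures the order of a plurisubharmonic function does not control the growth of its Monge--Ampère mass, as the counterexample of Cornalba and Shiffman \cite{cornalba} to the transcendental Bézout problem shows.
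\end{remark}

\end{document}
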